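# A short proof that Jagy's list of spinor regular ternary forms is complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Earnest and Haensch proved that every primitive positive definite ternary quadratic form that is spinor regular but not regular is one of 29 forms found by Jagy. We give a shorter proof. Like theirs, it starts from Jagy's search of the discriminants below 575,000. It does not use the classification of regular ternary forms, the Chan–Earnest discriminant bounds, or any further machine computation.

## 1. Introduction

A positive definite integral ternary form is *regular* if it represents every integer represented by its genus. It is *spinor regular* if it represents every integer represented by its spinor genus. Write $[a_1,\dots,a_6]$ for $a_1x^2+a_2y^2+a_3z^2+a_4yz+a_5xz+a_6xy$. The discriminant $d$ is half the determinant of the matrix of second derivatives.

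| $d$ | forms | $d$ | forms |
|---|---|---|---|
| $2^6$ | [2,2,5,2,2,0] | $2^63^3$ | [4,9,12,0,0,0] |
| $2^23^3$ | [3,3,4,0,0,3], [3,4,4,4,3,3] | $2^{11}$ | [4,8,17,0,4,0] |
| $2^7$ | [1,4,9,4,0,0] | $2^43^5$ | [4,9,28,0,4,0] |
| $2^8$ | [2,5,8,4,0,2], [4,4,5,0,4,0] | $2^{12}$ | [9,9,16,8,8,2], [4,9,32,0,0,4], [5,13,16,0,0,2] |
| $2^23^4$ | [1,7,12,0,0,1] | $2^47^3$ | [8,9,25,2,4,8] |
| $7^3$ | [2,7,8,7,1,0] | $2^83^3$ | [9,16,16,16,0,0], [13,13,16,−8,8,10] |
| $2^43^3$ | [3,7,7,5,3,3], [4,4,9,0,0,4], [3,4,9,0,0,0] | $2^{14}$ | [9,17,32,−8,8,6], [9,16,36,16,4,8] |
| $2^{10}$ | [4,9,9,2,4,4], [4,5,13,2,0,0], [5,8,8,0,4,4] | $2^{10}3^3$ | [9,16,48,0,0,0] |
| $2^27^3$ | [7,8,9,6,7,0] | $2^83^5$ | [9,16,112,16,0,0] |
| | | $2^87^3$ | [29,32,36,32,12,24] |

*Table 1. Jagy's list.*

**Theorem** (Earnest–Haensch [EH]). *Every primitive positive definite integral ternary form that is spinor regular but not regular is equivalent to a form in Table 1.*

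**Previous work.** Benham, Earnest, Hsia and Hung [BEHH] proved that there are finitely many classes of such forms. Chan and Earnest [CE] bounded the prime powers that can divide their discriminants. Jagy found Table 1 by an exhaustive search, with the following outcome ([J]; see [EH, §1]).

> **(J)** The Theorem holds for forms with $d<575{,}000$.

The only proof of the Theorem that I know is the one in [EH]. It combines (J), the bounds of [CE], and the list of 913 candidate regular forms in [JKS], whose local structures are computed in SageMath. It then eliminates the remaining discriminants family by family.

**What is new.** We deduce the Theorem from (J) and textbook theory [OM] alone. We take (J) as given, exactly as [EH] does. All other arithmetic is written out and can be checked by hand.

The idea is to keep track of an integer that the form fails to represent. This has two consequences.

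1. The form is isotropic at every prime $p\equiv1\pmod 4$. This forces its full Watson reduction to have discriminant at most 62 (Lemma 3), which replaces the list of regular forms.
2. At odd primes there is a descent that stays among the spinor regular, *non-regular* forms until it reaches one of two local shapes (Lemma 6).

No dyadic spinor norm groups need to be computed.

The transformations $\lambda_p$ below, and the method of bounding a discriminant by small represented integers, go back to Watson [W]. That $\lambda_p$ preserves spinor regularity is from [CE]. Section 3 reproves the part we need of the theory of spinor exceptions of Kneser [K] and Schulze-Pillot [SP], in a form close to [CX].

## 2. Preliminaries

We work with $\mathbb Z$-lattices $L$ of rank 3 in a positive definite rational space $(V,Q)$. Put $b(x,y)=Q(x+y)-Q(x)-Q(y)$, and let $\langle a_1,a_2,\dots\rangle$ denote $\sum a_ix_i^2$. Apart from auxiliary sublattices and overlattices, all lattices are primitive, meaning that $Q(L)$ generates $\mathbb Z$.

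A positive integer is *eligible* for $L$ if every $L_p$ represents it. We say that $L$ *misses* $n$ if $n$ is eligible but not represented by $L$. Let $\mathcal S$ be the set of spinor regular lattices that miss some integer. We must show that Table 1 exhausts $\mathcal S$.

A prime $p$ is *anisotropic* if $V_p$ is. By Hilbert reciprocity the number of anisotropic primes is odd. Each of them divides $d=d(L)$.

### Local types

According to the reduction of $Q$ modulo $p$, the lattice $L$ has one of three types at $p$.

- **Type H:** $L_p$ is split by the form $xy$. Then $L_p$ represents all of $\mathbb Z_p$. This is the case whenever $p\nmid d$.
- **Type A:** $L_p\cong A\perp\langle c\rangle$, where $p\mid c$ and $A$ is the norm form of the unramified quadratic extension. Then $L_p$ represents all units.
- **Type R:** modulo $p$, the form $Q$ is a unit times the square of a linear form. For $p=2$ this means that $b$ takes only even values.

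Call $L$ *stable at $p$* if it has type H, or has type A with $p\,\|\,d$. In the second case $p$ is anisotropic, and $L_p$ represents every nonzero $n\in\mathbb Z_p$ unless $-nd$ is a square in $\mathbb Q_p$. The excluded $n$ lie in a single square class, of odd order.

For odd $p$, call $L$ *deep at $p$* if $L_p\cong\langle a\rangle\perp K$ with $Q(K)\subseteq p^2\mathbb Z_p$.

### Watson transformations

Suppose $L$ has type A or R at $p$. Then
$$\Lambda=\Lambda_p(L)=\{v\in L: p\mid Q(v)\}$$
is a sublattice, of index $p^2$ or $p$ respectively, and $b(\Lambda,L)\subseteq p\mathbb Z$. Dividing $Q$ by $p$ or $p^2$ turns $\Lambda$ into a primitive lattice $\lambda_pL$. At primes other than $p$, this only rescales $L$ by a unit.

The integers missed by $\Lambda$ are exactly the multiples of $p$ missed by $L$. Every lattice in $\operatorname{spn}\Lambda$ is $\Lambda_p$ of a lattice in $\operatorname{spn}L$. Hence $\lambda_pL$ is spinor regular if $L$ is.

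The discriminant changes as follows.

| type of $L$ at $p$ | $d(L)/d(\lambda_pL)$ | consequence for odd $p$ |
|---|---|---|
| R, with $Q(\Lambda)\not\subseteq p^2\mathbb Z$ | $p$ | $p$ divides $d(\lambda_pL)$ |
| R, with $Q(\Lambda)\subseteq p^2\mathbb Z$ | $p^4$ | $L$ is deep at $p$ |
| A, not stable | $p^2$ | |
| A, stable | $1/p$ | |

So finitely many applications of $\lambda_p$ make $L$ stable at $p$. We call this *stabilizing at $p$*.

### The plane test

Let $v_1,v_2\in M$ be independent, with values $n_1,n_2$, and put $\Delta=4n_1n_2-b(v_1,v_2)^2>0$. Call $n$ a *witness* if the Hilbert symbol $(n_1n,-\Delta)_\ell$ equals $-1$ for some prime $\ell$. This holds, for example, if $\ell\,\|\,n_1n$ and $\ell$ is inert in $\mathbb Q(\sqrt{-\Delta})$.

On the plane $\mathbb Qv_1+\mathbb Qv_2$ the form $n_1Q$ is equivalent to $X^2+\Delta Y^2$. So a vector $v_3\in M$ whose value is a witness $n$ lies off this plane. The sublattice spanned by $v_1,v_2,v_3$ has discriminant at most $\Delta n$. Therefore

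$$\text{if $M$ represents a witness $n$, then } d(M)\le\Delta n. \tag{1}$$

## 3. Spinor exceptions

Let $t$ be eligible for $L$. Let $-D$ be the discriminant of $E=\mathbb Q(\sqrt{-td})$, and put $\chi_p(a)=(a,-D)_p$. Write $\theta$ for the spinor norm and $\tau_v$ for the reflection in $v$.

By Hasse–Minkowski we can fix $x_0\in V$ with $Q(x_0)=t$. The plane $x_0^\perp$ is a scaled norm form of $E$. So the spinor norms of the rotations of $V_p$ fixing $x_0$ are exactly the local norms from $E$. For $x\in V_p$ with $Q(x)=t$ we may therefore define
$$\varepsilon_p(x)=\chi_p(\theta(\sigma)),\qquad\text{where }\sigma\in SO(V_p),\ \sigma x_0=x.$$
Put $X_p(L)=\{x\in L_p:Q(x)=t\}$. The next lemma applies to any lattice on $V$, integral or not.

**Lemma 1.** *The spinor genus of $L$ fails to represent $t$ if and only if each $\varepsilon_p$ is constant on $X_p(L)$ and the product of these constants is $-1$.*

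*Proof.* Up to isometry, the lattices in $\operatorname{spn}L$ are the lattices $\Sigma L$, where $\Sigma$ is an adelic rotation with trivial spinor norms.

Suppose $\Sigma L$ contains a vector of value $t$. Write this vector as $\rho x_0$ with $\rho\in SO(V)$. Then $x_p=\Sigma_p^{-1}\rho x_0$ lies in $X_p(L)$. Since $\theta(\rho)>0$, reciprocity gives $\prod_p\varepsilon_p(x_p)=\prod_p\chi_p(\theta(\rho))=1$. So the stated condition on the $\varepsilon_p$ fails.

Conversely, suppose that condition fails. Then we can choose $x_p=\sigma_px_0\in X_p(L)$ with $\sigma_p=1$ for almost all $p$ and $\prod_p\varepsilon_p(x_p)=1$. By class field theory for $E$, the idèle $(\theta(\sigma_p))_p$ equals $c\,N(\alpha)$ for a positive rational $c$ and an idèle $\alpha$ of $E$. By [OM, 101:8], $c=\theta(\rho)$ for some $\rho\in SO(V)$. Let $\gamma_p$ fix $x_0$ and act on $x_0^\perp$ as multiplication by $\alpha_p/\bar\alpha_p$. Its spinor norm is $N(\alpha_p)$. Then $\Sigma=(\rho\gamma_p\sigma_p^{-1})_p$ has trivial spinor norms, and $\rho x_0\in\Sigma L$. ∎

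**Lemma 2.** *Let $L$ be spinor regular and miss $t$.*

*(a) $V_p\cong\langle t,t,tD\rangle$ for all $p$. Hence every anisotropic prime divides $D$, and none is $\equiv1\pmod4$.*

*(b) If $L$ has type H or A at $p$, then $p\nmid D$ and $\chi_p(t)=1$.*

*(c) Let $p\nmid 2t$, and let $L'\supseteq L$ be a lattice that agrees with $L$ away from $p$. Then $\operatorname{spn}L'$ does not represent $t$ in either of these cases:*

- *(i) $p\nmid D$ and $b(L,L')\subseteq\mathbb Z$;*
- *(ii) $L'$ is integral and has type R at $p$.*

*Proof.* If $Q(x)=t$ and $Q(v)\ne0$, the rotation $\tau_v\tau_x$ sends $x$ to $-\tau_vx$. Hence
$$\varepsilon_p(-\tau_vx)=\chi_p(tQ(v))\,\varepsilon_p(x). \tag{2}$$
Fix $x\in X_p(L)$. By Lemma 1 and (2), $\chi_p(tQ(v))=1$ whenever $\tau_vx\in L_p$.

(a) Take $v\perp x$. Then $tQ(v)$ is a local norm, so $x^\perp\cong\langle Q(v),Q(v)D\rangle\cong\langle t,tD\rangle$. The form $\langle1,1,D\rangle$ is isotropic when $-1$ is a local norm from $E$. This holds if $p\nmid D$ or $p\equiv1\pmod 4$.

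(b) Every unit $u$ equals $Q(v)$ for some $v\in L_p$, and $\tau_v$ then preserves $L_p$. So $\chi_p(tu)=1$ for all units $u$. Thus $\chi_p(t)=1$ and $\chi_p$ is unramified.

(c) By Lemma 1 it suffices to show that $\varepsilon_p(y)=\varepsilon_p(x)$ for all $y\in X_p(L')$. By (a) and Witt's theorem, $y^\perp$ represents $t$. So (2) gives $\varepsilon_p(-y)=\varepsilon_p(y)$.

For $v=x\pm y$ with $Q(v)\neq0$ we have $-\tau_vx=\pm y$. So we only need $\chi_p(tQ(x\pm y))=1$ for one choice of sign. Now $Q(x\pm y)=2t\pm b(x,y)$. In case (i), one of these two numbers is a unit, and $\chi_p$ is trivial on units. In case (ii), $b(x,y)\equiv\pm2t\pmod p$. Then one of the numbers $tQ(x\pm y)$ is $\equiv4t^2 \pmod p$, and so is a square. ∎

By (a) and (b), no $L\in\mathcal S$ is stable of type A at any prime. Hence:

> **(W)** If $L\in\mathcal S$ is not of type H at $p$ and misses a multiple of $p$, then $\lambda_pL\in\mathcal S$ and $d(L)/d(\lambda_pL)\in\{p,p^2,p^4\}$.

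## 4. Three numerical lemmas

**Lemma 3.** *Let $M$ be obtained from a lattice in $\mathcal S$ by Watson transformations. Suppose that $M$ is stable at $2$, $3$ and $5$, and has type H or A at every prime. Then $d(M)\le62$. If $2$ is isotropic, then $d(M)\le40$.*

*Proof.* The lattice $M$ is spinor regular. It is even regular, since otherwise Lemma 2(b) would give $D=1$. By Lemma 2(a) it has type H at 5.

Put $d=d(M)$. Then $M$ represents a divisor $n$ of 30 unless some $p\in\{2,3\}$ is anisotropic, divides $n$, and has $-nd\in\mathbb Q_p^{\times2}$. In particular $M$ represents 1, 5, and one of 3 and 15. If 2 is isotropic, then $M$ also represents 2, and one of 3 and 6.

*Suppose $M$ represents 2.* Apply (1) with $(n_1,n_2)=(1,2)$, so that $\Delta\in\{8,7,4\}$. For $\Delta=8,7$ the number 5 is a witness. For $\Delta=4$ the numbers 3, 6 and 15 are witnesses. Both bounds follow.

*Suppose $M$ does not represent 2.* Then 2 is anisotropic, $d\equiv14\pmod{16}$, and $M_2$ represents 6 and 10.

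If 3 is isotropic, then $M$ represents 3 and 6. The pair $(1,3)$ gives $\Delta\in\{12,11,3\}$, since $\Delta=8$ would produce a vector of value 2. In each case 6 is a witness, with $\ell=2$. So $d\le72$, and the congruence gives $d\le62$.

If 3 is anisotropic, use the pair $(1,5)$. For $\Delta=20,19,11$ the number 10 is a witness, with $\ell=5,2,2$. For $\Delta=16,4$ both 3 and 15 are witnesses. So $d\le240$. On the other hand, $d/6$ is prime to 3 and is $\equiv1\pmod4$. It is divisible by a third anisotropic prime, which is $\equiv3\pmod4$. So $d/6$ has at least two prime factors $\equiv3\pmod 4$, counted with multiplicity. Hence $d\ge6\cdot7^2>240$, a contradiction. ∎

**Lemma 4.** *Let $M$ be spinor regular with exactly one anisotropic prime $r$, and suppose $r\in\{2,3,7\}$. Then $M$ is not deep at any prime $p\ge5$.*

*Proof.* Suppose it is. After stabilizing at all other primes, write $M_p=\langle a\rangle\perp K$ with $Q(K)\subseteq p^2\mathbb Z_p$. Any two independent vectors have $p^2\mid\Delta$. Since $\Delta\equiv0,3\pmod4$, this gives $\Delta\ge3p^2$. So we have a contradiction if $M$ represents integers $n_1,n_2$, in different rational square classes, with
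$$4n_1n_2<3p^2 .$$

If $M$ misses an integer, then Lemma 2(a,b) gives $D=p=r=7$. So $M$ represents all $n>0$ with $(n/p)=(a/p)$, apart from the following exceptions.

- If $r\ne p$, they lie in one square class of $\mathbb Q_r$, of odd order.
- If $r=p=7$, they lie in one rational square class.

*Case $p=5$.* If $(a/5)=1$, use 1 and 11. Otherwise use 2 together with one of 3 and 7. This fails only if 2 is not represented. In that event $r=2$ and $d(M)\equiv14\pmod{16}$, so $d(M)\ge14\cdot5^4$. But $M$ then represents 3, 7 and 17. The pair $(3,7)$ must have $\Delta=75$, and 17 is a witness. So $d(M)\le1275$, a contradiction.

*Case $p=7$.* The lattice represents two of $1,2,11$ or two of $3,5,6$, and $4\cdot30<147$.

*Case $p\ge11$.* Here $3p^2\ge363$. Put $q=3$ if $r=2$, and $q=2$ otherwise. If $(a/p)=1$, use 1 and one of $q,5,5q$. If $(a/p)=-1$ and $q$ or 5 is a nonresidue, use two of $q,5,5q$.

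It remains to treat $(a/p)=-1$ with $q$ and 5 both residues. The least nonresidue $n$ is a prime, and it satisfies the elementary bound $n<\sqrt p+1<p/2$.

- If $n\ne r$, use $n$ and $qn$.
- If $n=r=2$, use two of $2,6,10$.
- If $n=r=3$, use $(3,30)$ or $(6,15)$.
- If $n=r=7$, then $p\ge37$. Use $(7,14)$ or $(21,42)$. ∎

**Lemma 5.** *Choose row A of Table 2, or, if $M$ has type R at $2$, any row. If $M$ represents $n_1$, $n_2$ and all the witnesses in that row, then $d(M)$ is at most the stated bound. In row 5 one may replace $21$ by $69$, and the bound becomes $17{,}664$.*

| row | $n_1,n_2$ | $\Delta$ (row A) or $\Delta/4$ (other rows) → witness (prime $\ell$) | bound |
|---|---|---|---|
| A | 1, 5 | 20, 19, 11 → 13 (13); 16, 4 → 19 (19) | 380 |
| 1 | 1, 17 | 16, 13, 1 → 33 (3); 17, 8 → 65 (5) | 4,420 |
| 3 | 3, 11 | 33, 32, 17, 8 → 35 (5); 29 → 35 (7); 24 → 19 (19) | 4,620 |
| 5 | 5, 13 | 64, 61, 49, 40, 16, 1 → 21 (3); 65 → 29 (5); 56 → 29 (29); 29 → 37 (37) | 9,620 |
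| 7 | 7, 23 | 157, 152, 112, 97, 17 → 55 (5); 136, 125, 80 → 55 (11); 160, 40 → 31 (31); 161 → 31 (7); 145, 61 → 47 (47) | 35,420 |

*Table 2.*

*Proof.* Row A lists all positive values of $20-k^2$. In type R the number $b(v_1,v_2)$ is even, and the other rows list all positive values of $n_1n_2-k^2$. Now apply (1). ∎

In row $u\in\{1,3,5,7\}$, the integers to be represented are all $\equiv u\pmod8$. So $M_2$ represents all of them as soon as it represents one number $\equiv u\pmod 8$. If $M$ does not have type R at 2, then $M_2$ represents those of row A.

## 5. Descent at odd primes

Let $L\in\mathcal S$ and let $p$ be odd. A *descendant of $L$ at $p$* is a lattice $L'\in\mathcal S$ of one of two kinds:

1. $L'=\lambda_pL$, as in (W).
2. $L'\supset L$ has index $p$, misses the same integers as $L$, and has $p\mid d(L')$.

In both cases $d(L)/d(L')\in\{p,p^2,p^4\}$. The two lattices have the same anisotropic primes and the same type at 2. If $L'$ misses an even integer, then so does $L$.

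**Lemma 6.** *Let $L\in\mathcal S$ have no descendant at the odd prime $p$. Then either $L$ has type H at $p$, or $L$ misses no multiple of $p$ and $L_p\cong\langle a_1,pa_2,p^2a_3\rangle$ with units $a_i$.*

*Proof.* Suppose the type is not H. By (W), $L$ misses no multiple of $p$. Let $L$ miss $t$. Then $p\nmid t$, and $L$ represents the eligible number $p^2t$. So the lattice $p^{-1}\Lambda_p(L)\supseteq L$ represents $t$. Lemma 2(c)(i) now forces $p\mid D$, and Lemma 2(b) shows that $L$ has type R at $p$.

Take an orthogonal basis $e_1,e_2,e_3$ of $L_p$ whose values have orders $0,i,j$, with $1\le i\le j$. Since $p\mid D$ and $p\nmid t$, the sum $i+j$ is odd. If $i\ge3$, then $p^{-1}\Lambda_p(L)$ is integral of type R, contrary to Lemma 2(c)(ii). So $i\le2$, and it remains to exclude $j\ge3$. Assume $j\geq 3$.

*Suppose $e_1,e_2$ span an isotropic plane.* Then $i=2$, so $L$ is deep at $p$. Also $\lambda_pL$ has type H at $p$, and its discriminant is divisible by $p$. Since $\langle1,1,D\rangle$ is isotropic at $p$, we have $p\equiv1\pmod 4$.

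Stabilize $\lambda_pL$ at the other primes, and let $N$ be the product of the anisotropic primes. Lemma 3 gives $Np\le62$, and $Np\le 40$ if $N$ is odd. Now $N$ has an odd number of prime factors and $N\ne5$. So $N\in\{2,3,7\}$, contrary to Lemma 4.

*Suppose $e_1,e_2$ span an anisotropic plane.* Then $\Gamma=\{v\in L:p^3\mid Q(v)\}$ is a lattice, and $\Gamma_p$ has basis $p^2e_1,pe_2,e_3$. Put
$$L'=L+p^{-1}\Gamma .$$
This lattice agrees with $L$ away from $p$, and $L'_p$ has basis $e_1,e_2,e_3/p$. So $L'$ is integral, has type R at $p$, and contains $L$ with index $p$.

By Lemma 2(c)(ii), no integer missed by $L$ is represented by $\operatorname{spn}L'$. Conversely, let $L'$ miss $n$. If $p\mid n$, then $p^2n$ is an eligible multiple of $p$ for $L$. So $p^2n=Q(v)$ for some $v\in\Gamma$, and $v/p\in L'$ represents $n$, a contradiction. Hence $p\nmid n$. Since $L_p$ and $L'_p$ represent the same units, $L$ misses $n$.

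Thus $L'$ lies in $\mathcal S$ and is a descendant of the second kind, contrary to the hypothesis. ∎

Call $L\in\mathcal S$ *terminal* if it has no descendant at any odd prime. For such $L$, let $P$ be the product of the odd primes at which $L$ is not of type H, and put
$$L^*=P^{-1}\{v\in L:P^2\mid Q(v)\}\supseteq L.$$
This lattice is isometric to the result of applying $\lambda_p$ twice for each $p\mid P$. We have $L^*_p\cong\langle a_1,pa_2,a_3\rangle$ for $p\mid P$, and $L^*_p=L_p$ for all other $p$. So $L^*$ is stable at every odd prime, and
$$P\mid d(L^*),\qquad d(L)=P^2d(L^*). \tag{3}$$

If $P>1$, then $L^*$ is regular. Indeed, if $n$ is eligible for $L^*$, then $P^2n$ is eligible for $L$. By Lemma 6, $L$ represents $P^2n$, so $L^*$ represents $n$.

## 6. Proof of the Theorem

We use two properties of Table 1.

**(T1)** Every discriminant has the form $2^k3^m$ or $2^k7^3$. So each form has exactly one anisotropic prime, and that prime is 2, 3 or 7.

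**(T2)** The five forms with $d>6912$ have type R at 2 and miss 4. Each of them represents 9 or 36, and either represents 16 or has $3\nmid d$. So 4 is eligible. It is not represented, because the forms are Minkowski reduced with first coefficient greater than 4.

Suppose the Theorem is false, and let $L\in\mathcal S$ be a counterexample of least discriminant. By (J), $d(L)\ge575{,}000$. Every member of $\mathcal S$ with smaller discriminant is in Table 1.

### Step 1: $L$ has type H at 2, or misses no even integer

Otherwise (W) puts $f=\lambda_2L$ in Table 1. Since $4\cdot2^87^3$ and $16\cdot2^{10}3^3$ are below 575,000, we must have $d(L)=16\,d(f)$, and $f$ must be one of the last two forms. So $d(L)$ is $2^{12}3^5$ or $2^{12}7^3$, and $L$ is a sublattice of $f\cong\frac12\Lambda_2(L)$.

A descendant of $L$ would have discriminant $2^{12}m$ with $m>1$ odd. Table 1 has no such entry, so $L$ is terminal.

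The form $[9,16,112,16,0,0]$ is $\equiv(y-z)^2\pmod3$. In this case $L$ has type R at 3 and $3^5\mid d(L)$, contrary to Lemma 6.

The form $[29,32,36,32,12,24]$ is $\equiv(x+5y+6z)^2\pmod 7$. In this case $P=7$, and $L^*$ is regular of discriminant $2^{12}\cdot7=28{,}672$. The cross coefficients of $f$ are even, and its odd values are all $\equiv5\pmod8$. So $L^*_2=L_2$ has type R and represents 5. Hence $L^*$ represents $5,13,29,37$ and $69$. Lemma 5 gives $d(L^*)\le17{,}664$, a contradiction.

### Step 2: $L$ is terminal

Suppose $L'$ is a descendant of $L$ at $p$. It is in Table 1, and it inherits the conclusion of Step 1. By (T2), $d(L')\le6912$. Since $81\cdot6912<575{,}000$, we get $d(L)/d(L')>81$.

If this ratio is $p^4$, then $p\ge5$ and $L$ is deep at $p$. This contradicts (T1) and Lemma 4.

Otherwise $p\ge11$, so $p\nmid d(L')$. The only remaining possibility is that $L'=\lambda_pL$, where $L$ has type A at $p$ and $p^2\mid d(L)$. Stabilize $L$ at all other primes. Lemma 3 gives $p^2\le62$, a contradiction.

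### Step 3: $d(L)<575{,}000$

If $L$ has type H at 2, then Lemma 3 gives $d(L^*)\le40$, and (3) gives $d(L)\le40^3$. So assume that $L$ is not of type H at 2. By Step 1, it misses no even integer.

**Case $P=1$.** The lattice $\lambda_2L$ is regular and has type H at every odd prime. So Lemma 5 applies to it with some row, and
$$d(L)\le16\cdot35{,}420=566{,}720.$$

From now on let $P>1$, and let $t$ be the least integer missed by $L$. Then $t$ is prime to $2P$, so $L$ has type H at every prime $\ell\mid t$. If $\ell^2\mid t$, then $L$ would also miss $t/\ell^2$. So $t$ is squarefree. By Lemma 2(b), every prime factor of $t$ splits in $E=\mathbb Q(\sqrt{-t\,d(L)})$. In particular it is unramified, so it divides $d(L)$. Hence $tP\mid d(L^*)$. By Lemmas 2(b) and 6, the odd part of $D$ is $P$.

Stabilize $L^*$ at 2 and apply Lemma 3. This gives $tP\le39$, and $tP\le31$ if 2 is anisotropic. If $P$ is a prime $\equiv1\pmod4$, then 2 must be anisotropic, by Lemma 2(a). Thus
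$$tP\le39,\qquad\text{and } tP\le31\text{ if $P$ is a prime}\equiv1\ (\mathrm{mod}\ 4). \tag{4}$$

**Case $P>1$, $t=1$.** For each prime $p\mid2P$, the lattice $L$ represents $p^2$. Write a representing vector as $px_p$. Then $Q(x_p)=1$, and $b(x_p,L)\subseteq\mathbb Z$ because $px_p\in\Lambda_p(L)$.

Let $p\mid P$. Then $b(x_2,x_p)\in\frac12\mathbb Z\cap\frac1p\mathbb Z=\mathbb Z$. Also $x_2\neq\pm x_p$, since $\frac12L\cap\frac1pL=L$ does not represent 1. So the pair $x_2,x_p$ has $\Delta\in\{3,4\}$.

Any other prime $\ell\mid P$ divides this $\Delta$, because $x_2,x_p\in L_\ell$ and $L$ has type R at $\ell$. Taking $p$ to be the least prime factor of $P$, we conclude that $P$ is prime. By (4), $P\le31$.

The vectors $x_P$ and $2x_2$ lie in the regular lattice $L^*$ and have $\Delta\in\{12,16\}$. For both values of $\Delta$, the numbers 33 and 161 are witnesses, with $\ell=11$ and $\ell=23$. Both are $\equiv1\pmod8$, so each is eligible for $L^*$ if it is prime to $P$. Use 161 if $P\in\{3,11\}$, and 33 otherwise. By (1) and (3),
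$$d(L)\le\max(11^2\cdot16\cdot161,\ 31^2\cdot16\cdot33)=507{,}408 .$$

**Case $P>1$, $t>1$.** By (4), the pair $(P,t)$ is $(5,3)$ or one of those below. For the pairs below, $D$ is $P$ or $8P$. The listed values of $D$ are those for which $t$ splits in $E$. The last line gives the multiple $n$ of $P$, if there is one, among the integers to be represented in row $t\bmod8$ of Table 2.

| $(P,t)$ | (3,5) | (3,7) | (3,11) | (3,13) | (7,3) | (7,5) | (11,3) |
|---|---|---|---|---|---|---|---|
| $D$ | 24 | 3 or 24 | 24 | 3 | 56 | 56 | 11 |
| $n$ | 21 | none | 3 | 21 | 35 | 21 | 11 |

Each listed $n$ makes $ntD$ a square in $\mathbb Q_P$. So $V_P\cong\langle t,t,tD\rangle$ represents $n$, and hence so does the stable lattice $L^*_P$. For $P=5$ there is nothing to check, since $L^*$ has type H at 5.

Finally, $L^*_2=L_2$ represents $t$, and $L^*$ is regular. So Lemma 5 applies to $L^*$, with row $t\bmod 8$ if its type at 2 is R, and with row A otherwise. By (3),
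$$d(L)\le\begin{cases}3^2\cdot35{,}420=318{,}780&\text{if }P=3,\\ 11^2\cdot4{,}620=559{,}020&\text{if }t=3,\\ 7^2\cdot9{,}620=471{,}380&\text{if }(P,t)=(7,5).\end{cases}$$

In every case $d(L)<575{,}000$. This contradiction proves the Theorem. ∎
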